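\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stm}{Statement}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\PT}{\mathscr{P}(\mathbb{T}^d)}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Tan}{\mathscr{T}_{\mu}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}

\title{Short time solution to the first order master equation\\
by characteristics in the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
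\maketitle

\begin{abstract}
We give a short proof of Mayorga's theorem that the master equation of first
order mean field games has a classical solution for short times, whether or not
the Hamiltonian is convex or the couplings are monotone. The characteristics are
solved as an initial value problem in the Banach space of bounded random
vectors, where the inverse function theorem applies directly. This gives
differentiability in the measure only with respect to the supremum norm. A
Gronwall estimate in $L^1$ and Chebyshev's inequality then turn it into
differentiability in the Wasserstein space. No particle approximation and no
linearized system is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \textit{master equation} of first order mean field games,
\begin{equation}\label{eq:ME}
\left\{
\begin{aligned}
&\partial_s u(s,q,\mu)+\int_{\T}\nabla_\mu u(s,q,\mu)(x)\cdot
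\nabla_pH(x,\nabla_qu(s,x,\mu))\,\mu(dx)\\
&\qquad+H(q,\nabla_qu(s,q,\mu))+F(q,\mu)=0
\quad\text{in }(0,T)\times\T\times\PT,\\
&u(0,q,\mu)=g(q,\mu)\quad\text{on }\T\times\PT,
\end{aligned}
\right.
\end{equation}
where $\PT$ is the space of probability measures on the torus. Mayorga
\cite[Statement 3, Theorem 6.7]{May20} proved that \eqref{eq:ME} has a classical
solution when $T$ is small, assuming nothing about $H,F,g$ except regularity. Our
purpose is to prove this theorem again, using only textbook analysis.

Mean field games go back to Lasry and Lions \cite{LL07} and to Huang, Caines and
Malham\'e \cite{HCM07}. The master equation is due to Lions; see
\cite{Car13,CD18,CDLL19}. Through the relation $u(s,q,\mu)=U(s,q)$, it gathers
into one function the solutions, for all $s$ and $\mu$, of the \textit{mean field
game (MFG) system}
\begin{equation}\label{eq:MFG}
\left\{
\begin{aligned}
&\partial_tU+H(q,\nabla_qU)+F(q,\sigma_t)=0, && U(0,\cdot)=g(\cdot,\sigma_0),\\
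&\partial_t\sigma_t+\operatorname{div}\big(\sigma_t\nabla_pH(q,\nabla_qU)\big)=0,
&& \sigma_s=\mu .
\end{aligned}
\right.
\end{equation}
The hard part of solving \eqref{eq:ME} is to show that $U$ is differentiable in
$\mu$. Three methods have been used for this.

The first is discretization. Gangbo and \'Swi\k{e}ch \cite{GS15}, for
$H=\frac12|p|^2$, and then Mayorga restrict the characteristics to averages of
$n$ Dirac masses. They estimate first and second derivatives with the right
powers of $n$, extend the derivatives to all measures, and pass to the limit.
Finite-dimensional approximation also underlies the global result of Gangbo and
M\'esz\'aros \cite{GM22}.

The second is linearization. One solves linear forward-backward systems that the
derivative should satisfy, estimates their solutions, and verifies that they do
give the derivative. This is the method of \cite{CDLL19,CCD22,CD18}. For first
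order games with non-separable Hamiltonians, Bensoussan, Wong, Yam and Yuan
\cite{BWYY23} work with forward-backward ODEs and the derivatives of their flows.
Recently Mou, Zhang and Zhou \cite{MZZ26} have obtained a very general local
theory, with degenerate and common noise, by representing $\nabla_\mu u$ through
linear McKean--Vlasov systems. Other short time results are in \cite{CCP23,BLL23}.

The third method is the closest to ours. Bessi \cite{Bes16} treats the setting of
\cite{GS15} by writing measures as laws of elements of $L^2$, following Lions,
and applying the implicit function theorem there. This calls for lifted
coefficients that are several times Fr\'echet differentiable on $L^2$, which they
seldom are; see \cite[Vol.~I, Remark 5.80]{CD18} and \cite{GM22}. Even
$X\mapsto\sin X$ is nowhere Fr\'echet differentiable on $L^2(0,1)$.

We lift to \emph{bounded} random vectors instead. In the supremum norm the
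characteristic equations
\[
\dot Q=\nabla_pH(Q,P),\qquad \dot P=-\nabla_qH(Q,P)-\nabla_qF(Q,\law(Q)),
\]
where $\law(Q)$ is the law of $Q$, form an ODE with a $C^1$ right-hand side.
Cauchy's method then works as it does in finite dimensions
\cite[Section 3.2]{Eva10}: solve forward from time $0$ and invert $Q_0\mapsto Q_s$.
The resulting function $X\mapsto u(s,q,\law(X))$ is differentiable in the supremum
norm, which by itself is too weak. But the Gronwall estimate that permits the
inversion also shows that this function is Lipschitz in $L^1$, and
\[
\textit{differentiable in }L^\infty\ \textit{ and Lipschitz in }L^1
\quad\Longrightarrow\quad\textit{differentiable in }L^2 .
\]
Indeed, an increment of size $r$ in $L^2$ is the sum of one of size at most $Mr$
in $L^\infty$ and one of size at most $r/M$ in $L^1$. This observation (Lemma
\ref{lem:key}) takes the place of the discretization and of the linearized
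systems. Moreover, $u$ is $C^1$ jointly in time and in the lifted variable from
the start, so \eqref{eq:ME} comes from a single application of the chain rule.

The proof uses fewer derivatives than \cite{May20}, but in view of
\cite{BWYY23,MZZ26} we claim novelty only for the argument. Several of its
ingredients are known. Following one massless player alongside the population is
standard \cite{CCD22,CD18}. That the derivative of a lift is a function of the
position is Lions' observation \cite{Car13}, and its relation to the Wasserstein
gradient is studied in \cite{GT19}. Splittings like the one above are familiar
from interpolation theory and from the study of weak Hadamard differentiability
on $L^1$; cf.\ \cite{BF93}. Lemma \ref{lem:allplans} is \cite[Lemma 2.5]{May20},
and we include its proof, which is the same.

\section{Preliminaries}

\begin{itemize}
\item Functions on $\T=\R^d/\Z^d$ are periodic functions on $\R^d$. The space
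$\PT$ carries the quadratic Wasserstein distance $\W$, for which it is compact.
We also regard $\mu\in\PT$ as a Borel measure on $K=[0,1)^d$. The tangent space
$\Tan$ is the closure of $\{\nabla\phi:\phi\in C^\infty(\T)\}$ in $L^2(\mu;\R^d)$.

\item For a probability space $\Omega$, let $E^k(\Omega)$ be the Banach space of
bounded measurable maps $X:\Omega\to\R^k$, with $\|X\|_\infty=\sup_\Omega|X|$.
Maps that agree almost everywhere are \emph{not} identified. We write $E=E^d$ and
$\|X\|_2=(\E|X|^2)^{1/2}$. For $X\in E$, $\law(X)\in\PT$ is the law of $X$ modulo
$\Z^d$, so that $\W(\law(X),\law(X'))\le\|X-X'\|_2$.

\item For $\omega\in\Omega$ define the seminorm
\[
|X|_\omega=\max\{|X(\omega)|,\ \E|X|\}.
\]
A map $\Phi:E^k\to E^l$ is \textit{strongly $L$-Lipschitz} if
$|\Phi(X)-\Phi(X')|_\omega\le L|X-X'|_\omega$ for all $X,X',\omega$. Since
$\|X\|_\infty=\sup_\omega|X|_\omega$, such a map is $L$-Lipschitz in norm.

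\item Besides the inverse function theorem, we use three textbook facts.
\begin{enumerate}[(a)]
\item A Lipschitz $C^1$ vector field on a Banach space has a unique global flow,
which is $C^1$ jointly in time and initial point \cite[Chapter XIV]{Lan93}.
\item A probability measure on $K\times\R^d$ with first marginal $\mu$ is the law
of $(x,V(x,\theta))$ under $\mu(dx)\,d\theta$, for some Borel map
$V:K\times\R/\Z\to\R^d$ \cite[Lemma 3.22 and Theorem 6.3]{Kal02}.
\item The $1$-Wasserstein distance $\W_1(\mu,\nu)$ on $\PT$ is the supremum of
$\int\phi\,d(\nu-\mu)$ over $1$-Lipschitz $\phi$ \cite[Theorem 1.14]{Vil03}. By
mollification, smooth $\phi$ suffice.
\end{enumerate}
\end{itemize}

\subsection{Assumptions on the coefficients}

We say that $f(a,\mu)$, defined on $\R^k\times\PT$, is \textit{of class $C^1$} if
$f$, $\nabla_af$ and $\nabla_\mu f(a,\mu)(x)$ (see Section \ref{sec:diff}) exist
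and are continuous jointly in all their variables. For vector-valued $f$ this is
meant componentwise. Throughout we assume:
\begin{equation}\tag{A}\label{eq:A}
H\in C^2(\T\times\R^d),\qquad F,\ \nabla_qF,\ g,\ \nabla_qg\ \text{ are of class }
C^1\text{ on }\T\times\PT .
\end{equation}

The hypotheses of \cite[Sections 2.1--2.2]{May20} imply \eqref{eq:A}. There
$H\in C^3$, the function $F$ is continuous in $\mu$, the field $\nabla_qF$ is
bounded and jointly Lipschitz, $\nabla_\mu F$ and $\nabla_\mu\nabla_qF$ are
continuous, and $\nabla^3_{qqq}F$ is bounded. The last bound makes
$\nabla^2_{qq}F$ a uniform limit of difference quotients of $\nabla_qF$, hence
jointly continuous. The same holds for $g$. The further derivatives assumed in
\cite{May20}, such as $\nabla^2_{\mu\mu}F$, will not be used.

\subsection{Definitions of classical solutions}\label{sec:classical}

We use the definitions of \cite[Section 2.3]{May20}.

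\paragraph{MFG system} A pair $(U,\sigma)$ is a classical solution of
\eqref{eq:MFG} if $U$ is $C^1$, the path $\sigma$ lies in $AC^2(0,T;\PT)$ (as every
Lipschitz path does), the continuity equation holds in distributions on
$(0,T)\times\T$, and the other equations hold pointwise.

\paragraph{Master equation} A function $u$ is a classical solution of
\eqref{eq:ME} if
\begin{itemize}
\item $\partial_su$ exists and is continuous in $(s,q)$ for each $\mu$;
\item $\nabla_qu$ exists and is continuous in $(s,q,\mu)$;
\item $u(s,q,\cdot)$ is differentiable at each $\mu$, and \eqref{eq:ME} holds at
every point.
\end{itemize}

\subsection{Differentiability in the Wasserstein space}\label{sec:diff}

A \textit{displacement from $\mu$} is a pair $X,V\in E(\Omega)$, on any
probability space, with $\law(X)=\mu$. It is \textit{optimal} if
$\|V\|_2=\W(\mu,\law(X+V))$. Optimal displacements describe optimal transport
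plans, $V$ being a shortest vector from $x$ to $y$. In particular, every
$\nu\in\PT$ is reached from $\mu$ by an optimal displacement. In this notation
the Wasserstein gradient of \cite{GS15,May20} is defined as follows.

\begin{defn}
A function $w:\PT\to\R$ is differentiable at $\mu$, with gradient
$\nabla_\mu w(\mu)=\xi$, if $\xi\in\Tan$ and
\begin{equation}\label{eq:exp}
w(\law(X+V))=w(\mu)+\E[\xi(X)\cdot V]+o(\|V\|_2)
\end{equation}
uniformly over optimal displacements from $\mu$.
\end{defn}

\begin{lemma}\label{lem:allplans}
If $w$ is differentiable at $\mu$, then \eqref{eq:exp} holds uniformly over all
displacements from $\mu$.
\end{lemma}

The few lines of proof are in the Appendix. Taking $V=\varepsilon b(X)$ with $b$
a bounded vector field, one sees that the gradient is unique.

\section{Main statements}

Assume \eqref{eq:A}. There is $T>0$, depending only on $(H,F,g)$, for which the
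following hold.

\begin{stm}
(Theorem \ref{thm:main}(i)) The MFG system \eqref{eq:MFG} has a classical
solution for every $s\in[0,T]$ and $\mu\in\PT$.
\end{stm}

\begin{stm}
(Theorem \ref{thm:main}(ii)) The master equation \eqref{eq:ME} has a classical
solution.
\end{stm}

Theorem \ref{thm:main} contains both parts of \cite[Theorem 6.7]{May20}. The
separate uniqueness result for \eqref{eq:MFG} in that paper is not discussed here.

\section{Solving the characteristic system}

\subsection{The system and its flow}

Let $\kappa=\max|\nabla_qg|$. Fix $\chi\in C_c^\infty(\R^d)$ with $\chi(p)=1$ for
$|p|\le\kappa+2$, and put
\[
\HH(q,p,\mu)=\chi(p)\big(H(q,p)+F(q,\mu)\big).
\]
The cutoff will turn out to be inactive. By \eqref{eq:A} and compactness, the
next lemma applies to $g$, $\nabla_qg$, $\HH$, $\nabla_q\HH$, $\nabla_p\HH$ and
$p\cdot\nabla_p\HH$.

\begin{lemma}\label{lem:lift}
Let $f$ be of class $C^1$ on $\R^k\times\PT$, with $\nabla_af$ and $\nabla_\mu f$
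bounded and uniformly continuous. Then $(A,X)\mapsto f(A,\law(X))$ is a $C^1$ map
from $E^k\times E$ to $E^1$. It is strongly Lipschitz, with a constant that does
not depend on $\Omega$.
\end{lemma}

\begin{proof}
Given $a,b\in\R^k$ and $X,V\in E$, put $a_\tau=a+\tau b$, $X_\tau=X+\tau V$ and
$\mu_\tau=\law(X_\tau)$. By Lemma \ref{lem:allplans}, the function
$(\tau',\tau)\mapsto f(a_{\tau'},\mu_\tau)$ has continuous partial derivatives, and
\[
f(a_1,\mu_1)-f(a_0,\mu_0)=\int_0^1\Big(\nabla_af(a_\tau,\mu_\tau)\cdot b
+\E\big[\nabla_\mu f(a_\tau,\mu_\tau)(X_\tau)\cdot V\big]\Big)d\tau .
\]
Take $a=A(\omega)$ and $b=B(\omega)$, where $A,B\in E^k$. The right-hand side is
bounded by a constant times $|B(\omega)|+\E|V|$. This bound and its expectation
give the strong Lipschitz property. The integrand at $\tau=0$ defines a bounded
linear operator acting on $(B,V)$. By uniform continuity, this operator depends
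continuously on $(A,X)$ in the operator norm. The identity therefore shows that
it is the Fr\'echet derivative.
\end{proof}

A \textit{characteristic} on $\Omega$ is a $C^1$ curve $Z_t=(Q_t,P_t,z_t)$ in
$E\times E\times E^1$ such that
\begin{gather}
\dot Q=\nabla_p\HH,\qquad \dot P=-\nabla_q\HH,\qquad
\dot z=P\cdot\nabla_p\HH-\HH,\label{eq:ode}\\
P_0=\nabla_qg(Q_0,\law(Q_0)),\qquad z_0=g(Q_0,\law(Q_0)),\label{eq:init}
\end{gather}
where $\HH$ and its derivatives are evaluated at $(Q_t,P_t,\law(Q_t))$.

\begin{prop}\label{prop:flow}
There are an interval $I=(-T_0,T_0)$ and a constant $C$, depending only on
$(H,F,g)$, such that the following hold on every $\Omega$.
\begin{enumerate}[(i)]
\item For each $Y\in E$ there is exactly one characteristic $Z_t(Y)$ with
$Q_0=Y$, and it is $C^1$ in $(t,Y)$. For $t\in I$ we have $|P_t|\le\kappa+1$, and
$Y\mapsto Q_t(Y)-Y$ is strongly $\frac12$-Lipschitz.
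\item For each $s\in I$ and $X\in E$ there is exactly one characteristic with
$Q_s=X$. The map $(s,X)\mapsto(z_s,P_s)$ is $C^1$ on $I\times E$ and strongly
$C$-Lipschitz in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:lift}, the vector field in \eqref{eq:ode} and the map
$Y\mapsto Z_0(Y)$ given by \eqref{eq:init} are $C^1$ and strongly $L$-Lipschitz.
Here $L\ge1$ depends only on the coefficients, and we take it to bound the vector
field as well. Fact (a) gives existence, uniqueness and $C^1$ dependence.
Gronwall's inequality, applied in each seminorm, gives
\begin{equation}\label{eq:gronwall}
|Z_t(Y)-Z_t(Y')|_\omega\le Le^{L|t|}\,|Y-Y'|_\omega .
\end{equation}
Integrating the equation for $Q$, we find that $Q_t-\id$ is strongly
$L^2|t|e^{L|t|}$-Lipschitz. Define $T_0$ by $L^2T_0e^{LT_0}=\frac12$. Then also
$|P_t|\le\kappa+LT_0<\kappa+1$ for $t\in I$.

(ii) For $s\in I$, the map $Q_s:E\to E$ is the identity plus a contraction. So it
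is a bijection, with $\|DQ_s-\id\|\le\frac12$, and by (i) its inverse is strongly
$2$-Lipschitz. By the inverse function theorem, $(s,Y)\mapsto(s,Q_s(Y))$ is a
$C^1$ diffeomorphism of $I\times E$. Compose $Z$ with its inverse and use
\eqref{eq:gronwall}.
\end{proof}

\subsection{The full value function $u(s,q,\mu)$}

For $s\in I$ and $\mu\in\PT$, let $(Q^{s,\mu},P^{s,\mu},z^{s,\mu})$ be the
characteristic on the probability space $(K,\mu)$ with $Q_s=\id$. Define
\begin{equation}\label{eq:defu}
u(s,q,\mu)=z^{s,\mu}_s(q),\qquad v(s,q,\mu)=P^{s,\mu}_s(q),\qquad q\in K,
\end{equation}
and extend both functions periodically in $q$.

\begin{lemma}\label{lem:law}
Every characteristic satisfies, at every point of its probability space,
\begin{equation}\label{eq:law}
z_s=u(s,Q_s,\law(Q_s)),\qquad P_s=v(s,Q_s,\law(Q_s)),\qquad s\in I .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\law(Q_s)$, and write $Q_s=X+N$ with $X$ valued in $K$ and $N$ in $\Z^d$.
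Since $X$ has law $\mu$ and the coefficients are periodic,
$(Q^{s,\mu}\circ X+N,\,P^{s,\mu}\circ X,\,z^{s,\mu}\circ X)$ is a characteristic.
Its position at time $s$ is $Q_s$, so by uniqueness it is the given one.
\end{proof}

Let $\Omega^*$ be $\Omega$ with one point $*$ of probability zero adjoined. Then
$E(\Omega^*)=\R^d\times E(\Omega)$. An element $(q,X)$ of this space has law
$\law(X)$, and $|(q,X)|_*=\max\{|q|,\E|X|\}$. Applying Proposition
\ref{prop:flow}(ii) on $\Omega^*$ and evaluating \eqref{eq:law} at $*$, we obtain:

\begin{cor}\label{cor:C1}
On every $\Omega$, the map $(s,q,X)\mapsto(u,v)(s,q,\law(X))$ is $C^1$ on
$I\times\R^d\times E$, and
\begin{equation}\label{eq:L1}
\big|(u,v)(s,q,\law(X))-(u,v)(s,q',\law(X'))\big|\le C\max\{|q-q'|,\ \E|X-X'|\}.
\end{equation}
\end{cor}

The next lemma is the classical computation of the method of characteristics.

\begin{lemma}\label{lem:grad}
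$\nabla_qu=v$ on $I\times\T\times\PT$.
\end{lemma}

\begin{proof}
Fix $Y\in E(\Omega)$. Let $(Q,P,z)(t,y)$ be the value at $*$ of the characteristic
on $\Omega^*$ that starts from $(y,Y)$. The restriction of this characteristic to
$\Omega$ is $Z_t(Y)$, so the law $\sigma_t$ of its position does not depend on $y$.
The functions $Q,P,z$ and their time derivatives are $C^1$ in $(t,y)$. Writing a
prime for $\partial/\partial y_i$, we get from \eqref{eq:ode}
\begin{align*}
\partial_t(z'-P\cdot Q')&=(P\cdot\dot Q-\HH)'-\dot P\cdot Q'-P\cdot\dot Q'\\
&=P'\cdot(\dot Q-\nabla_p\HH)-(\dot P+\nabla_q\HH)\cdot Q'=0 .
\end{align*}
By \eqref{eq:init}, $z'-P\cdot Q'$ vanishes at $t=0$, hence for all $t$. With
\eqref{eq:law} this reads
\[
\nabla_qu(t,Q,\sigma_t)\cdot Q'=v(t,Q,\sigma_t)\cdot Q',\qquad t\in I .
\]
Since $y\mapsto Q(t,y)-y$ is $\frac12$-Lipschitz, the vectors
$\partial Q/\partial y_i$ span $\R^d$. Thus $\nabla_qu=v$ at $(t,Q(t,y),\sigma_t)$.
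By Proposition \ref{prop:flow}(ii), every point of $I\times\T\times\PT$ has this
form for some $\Omega$, $Y$ and $y$.
\end{proof}

\section{Regularity of $u(s,q,\cdot)$}

By Corollary \ref{cor:C1}, the following lemma applies to $w=u(s,q,\cdot)$.

\begin{lemma}\label{lem:key}
Let $w:\PT\to\R$. Suppose that, on every $\Omega$, the function
$\tilde w(X)=w(\law(X))$ is Fr\'echet differentiable on $(E,\|\cdot\|_\infty)$ and
satisfies
\[
|\tilde w(X)-\tilde w(X')|\le C\,\E|X-X'| .
\]
Then $w$ is differentiable at every $\mu\in\PT$. Moreover, on every $\Omega$,
\begin{equation}\label{eq:chain}
D\tilde w(X)V=\E[\nabla_\mu w(\mu)(X)\cdot V]\qquad\text{whenever }\law(X)=\mu .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu$. Take $\Omega=K\times\R/\Z$ with the measure $\mu(dx)\,d\theta$, and let
$X(x,\theta)=x$. By fact (b), every displacement from $\mu$ has the same joint law
(with the position taken modulo $\Z^d$) as $(X,V)$ for some $V\in E(\Omega)$. So it
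suffices to prove \eqref{eq:exp} for this $X$.

\textit{\underline{Step 1} (the gradient).} The functional $\ell=D\tilde w(X)$
satisfies $|\ell(V)|\le C\,\E|V|$. Hence $\ell(V)=\E[\Xi\cdot V]$ for some bounded
$\Xi$. Replacing $V(x,\theta)$ by $V(x,\theta+\alpha)$ does not change the law of
$(X,V)$, so it does not change $\ell(V)$. Averaging over $\alpha\in\R/\Z$ gives
\[
\ell(V)=\E[\xi(X)\cdot V],\qquad\text{where }\xi(x)=\int_0^1\Xi(x,\theta)\,d\theta .
\]

\textit{\underline{Step 2} (the remainder).} The function
$e(V)=\tilde w(X+V)-\tilde w(X)-\ell(V)$ is $o(\|V\|_\infty)$, and it is
$2C$-Lipschitz for the $L^1$ norm. Let $r=\|V\|_2>0$ and $M>0$, and put
$V'=V\mathbf 1_{\{|V|\le Mr\}}$. Then $\|V'\|_\infty\le Mr$ and
$\E|V-V'|\le\E|V|^2/(Mr)=r/M$. Therefore
\[
\frac{|e(V)|}{r}\le\frac1r\sup_{\|W\|_\infty\le Mr}|e(W)|+\frac{2C}{M}.
\]
Let $r\to0$ and then $M\to\infty$. This proves \eqref{eq:exp} for all
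displacements from $\mu$, and with it \eqref{eq:chain}, once we know that
$\xi\in\Tan$.

\textit{\underline{Step 3} (tangency).} Let $\Pi$ be the orthogonal projection of
$L^2(\mu;\R^d)$ onto $\Tan$. Let $b$ be a smooth vector field on $\T$, with flow
$\psi_t$, and put $\mu_t=(\psi_t)_\#\mu$. For smooth $\phi$ we have
$\partial_t(\phi\circ\psi_t)=b\cdot\nabla(\phi\circ\psi_t)$. So if
$|\nabla\phi|\le1$ and $t>0$,
\[
\int\phi\,d(\mu_t-\mu)=\int_0^t\!\int\Pi b\cdot\nabla(\phi\circ\psi_\tau)\,d\mu\,d\tau
\le te^{t\operatorname{Lip}(b)}\|\Pi b\|_{L^2(\mu)} .
\]
By fact (c), the right-hand side bounds $\W_1(\mu_t,\mu)$. By hypothesis $w$ is
$C$-Lipschitz for $\W_1$, and by Step 2,
$w(\mu_t)-w(\mu)=t\int\xi\cdot b\,d\mu+o(t)$. Hence
\[
\int\xi\cdot b\,d\mu\le C\,\|\Pi b\|_{L^2(\mu)} .
\]
By density this holds for every $b\in L^2(\mu;\R^d)$, and the choice
$b=\xi-\Pi\xi$ gives $\xi=\Pi\xi$.
\end{proof}

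\section{Solution to the master equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:A}. Let $0<T<T_0$, and let $u$ be given by \eqref{eq:defu}.
\begin{enumerate}[(i)]
\item For $s\in[0,T]$ and $\mu\in\PT$, the path $\sigma_t=\law(Q_t^{s,\mu})$ is
Lipschitz, $\sigma_s=\mu$, and
\[
\partial_t\sigma_t+\operatorname{div}\big(\sigma_t\nabla_pH(q,\nabla_qu(t,q,\sigma_t))\big)=0
\quad\text{in }\mathcal D'((0,T)\times\T).
\]
With $U(t,q)=u(t,q,\sigma_t)$, the pair $(U,\sigma)$ is a classical solution of
\eqref{eq:MFG}.
\item The function $u$ is a classical solution of the master equation
\eqref{eq:ME}.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:C1}, $\partial_su$ exists and is continuous in $(s,q)$. The
function $\nabla_qu=v$ is continuous in $s$, and by \eqref{eq:L1} it is Lipschitz
in $(q,\mu)$ uniformly in $s$. So it is jointly continuous. By Lemma
\ref{lem:key}, $u$ is differentiable in $\mu$. This is the regularity required in
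Section \ref{sec:classical}, and $u(0,\cdot,\cdot)=g$ by \eqref{eq:init}.

Fix $s\in I$ and $\mu$, and drop the superscripts from
$(Q^{s,\mu},P^{s,\mu},z^{s,\mu})$. Since $|P_t|\le\kappa+1$, the cutoff is inactive.
By \eqref{eq:law} and Lemma \ref{lem:grad},
\begin{equation}\label{eq:vel}
P_t=\nabla_qu(t,Q_t,\sigma_t),\qquad
\dot Q_t=\nabla_pH\big(Q_t,\nabla_qu(t,Q_t,\sigma_t)\big).
\end{equation}

We prove (ii) first. For $q\in K$ we have $z_t(q)=u(t,Q_t(q),\law(Q_t))$. By
Corollary \ref{cor:C1}, we may differentiate this at $t=s$ by the chain rule in
$I\times\R^d\times E$. Using \eqref{eq:ode}, \eqref{eq:chain} and $Q_s=\id$, we get
\begin{multline*}
P_s(q)\cdot\dot Q_s(q)-H(q,P_s(q))-F(q,\mu)\\
=\partial_su(s,q,\mu)+\nabla_qu(s,q,\mu)\cdot\dot Q_s(q)
+\int_{\T}\nabla_\mu u(s,q,\mu)(x)\cdot\dot Q_s(x)\,\mu(dx).
\end{multline*}
By \eqref{eq:vel}, the two terms containing $\dot Q_s(q)$ cancel, and what remains
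is \eqref{eq:ME}.

For (i), the path $\sigma$ is Lipschitz because $\dot Q$ is bounded. The
continuity equation follows from \eqref{eq:vel} by integrating
$\frac{d}{dt}\E\,\varphi(t,Q_t)$ over $(0,T)$, for
$\varphi\in C_c^\infty((0,T)\times\T)$. Finally, $U(t,q)=u(t,q,\law(Q_t))$ is $C^1$
by Corollary \ref{cor:C1}, and $U(0,\cdot)=g(\cdot,\sigma_0)$. By \eqref{eq:chain},
\eqref{eq:vel} and (ii),
\[
\partial_tU=\partial_su(t,q,\sigma_t)
+\E\big[\nabla_\mu u(t,q,\sigma_t)(Q_t)\cdot\dot Q_t\big]
=-H(q,\nabla_qU)-F(q,\sigma_t).\qedhere
\]
\end{proof}

\begin{remark}
The function $u$ is the one constructed in \cite{May20}. Indeed, a solution on
$[0,T]$ of the equations for $(Q,P)$ without the cutoff has $|P_0|\le\kappa$, and
$|\dot P|\le L$ as long as $|P|\le\kappa+1$. So it never meets the cutoff, and by
uniqueness the pair $(\Sigma^1,\Sigma^2)[s,\mu]$ of \cite{May20} is
$(Q^{s,\mu},P^{s,\mu})$. By \eqref{eq:vel}, the field
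$\mathcal V_t=\Sigma_t^2\circ(\Sigma^1_t)^{-1}$ is $\nabla_qU(t,\cdot)$. Integrating
the Hamilton--Jacobi equation now gives
\[
u(s,q,\mu)=g(q,\sigma_0)-\int_0^s\big[H(q,\mathcal V_t(q))+F(q,\sigma_t)\big]dt,
\]
which is the definition of $u$ there. As in \cite{May20}, continuity of
$\nabla_\mu u$ in $\mu$ is not part of the theorem. $\sslash$
\end{remark}

\section{Appendix}

\textbf{Proof of Lemma \ref{lem:allplans}.}
Let $(X,V)$ be a displacement from $\mu$, and put $r=\|V\|_2$ and $\nu=\law(X+V)$.
Let $(X',V')$ be an optimal displacement from $\mu$ to $\nu$, so that
$\|V'\|_2\le r$. For $\phi\in C^\infty(\T)$, Taylor's formula gives
\[
\Big|\E[\xi(X)\cdot V]-\int\phi\,d(\nu-\mu)\Big|
\le r\|\xi-\nabla\phi\|_{L^2(\mu)}+r^2\|\nabla^2\phi\|_\infty ,
\]
and the same bound holds for $(X',V')$. So the remainders in \eqref{eq:exp} for the
two displacements differ by at most twice this amount, and the remainder for
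$(X',V')$ is $o(r)$. Divide by $r$, let $r\to0$, and then let $\nabla\phi\to\xi$ in
$L^2(\mu)$. \hfill\qedsymbol

\begin{thebibliography}{BWYY23}

\bibitem[Bes16]{Bes16}
U.~Bessi. Existence of solutions of the master equation in the smooth case.
\emph{SIAM J. Math. Anal.}, 48(1):204--228, 2016.

\bibitem[BF93]{BF93}
J.~M. Borwein and S.~Fitzpatrick. A weak Hadamard smooth renorming of
$L_1(\Omega,\mu)$. \emph{Canad. Math. Bull.}, 36(4):407--413, 1993.

\bibitem[BLL23]{BLL23}
C.~Bertucci, J.-M. Lasry, and P.-L. Lions. On Lipschitz solutions of mean field
games master equations. arXiv:2302.05218, 2023.

\bibitem[BWYY23]{BWYY23}
A.~Bensoussan, T.~K. Wong, S.~C.~P. Yam, and H.~Yuan. Global well-posedness of
first-order mean field games and master equations with nonlinear dynamics.
arXiv:2311.11896, 2023.

\bibitem[Car13]{Car13}
P.~Cardaliaguet. Notes on mean field games (from P.-L. Lions' lectures at
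Coll\`ege de France), 2013.

\bibitem[CCD22]{CCD22}
J.-F. Chassagneux, D.~Crisan, and F.~Delarue. A probabilistic approach to
classical solutions of the master equation for large population equilibria.
\emph{Mem. Amer. Math. Soc.}, 280, 2022.

\bibitem[CCP23]{CCP23}
P.~Cardaliaguet, M.~Cirant, and A.~Porretta. Splitting methods and short time
existence for the master equations in mean field games.
\emph{J. Eur. Math. Soc.}, 25:1823--1918, 2023.

\bibitem[CD18]{CD18}
R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with
Applications}, volumes I and II. Springer, 2018.

\bibitem[CDLL19]{CDLL19}
P.~Cardaliaguet, F.~Delarue, J.-M. Lasry, and P.-L. Lions. \emph{The Master
Equation and the Convergence Problem in Mean Field Games}. Princeton University
Press, 2019.

\bibitem[Eva10]{Eva10}
L.~C. Evans. \emph{Partial Differential Equations}. American Mathematical
Society, 2nd edition, 2010.

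\bibitem[GM22]{GM22}
W.~Gangbo and A.~R. M\'esz\'aros. Global well-posedness of master equations for
deterministic displacement convex potential mean field games.
\emph{Comm. Pure Appl. Math.}, 75, 2022. arXiv:2004.01660.

\bibitem[GS15]{GS15}
W.~Gangbo and A.~\'Swi\k{e}ch. Existence of a solution to an equation arising from
the theory of mean field games. \emph{J. Differential Equations},
259(11):6573--6643, 2015.

\bibitem[GT19]{GT19}
W.~Gangbo and A.~Tudorascu. On differentiability in the Wasserstein space and
well-posedness for Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.},
125:119--174, 2019.

\bibitem[HCM07]{HCM07}
M.~Huang, P.~E. Caines, and R.~P. Malham\'e. Large-population cost-coupled LQG
problems with nonuniform agents: individual-mass behavior and decentralized
$\epsilon$-Nash equilibria. \emph{IEEE Trans. Automat. Control},
52(9):1560--1571, 2007.

\bibitem[Kal02]{Kal02}
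O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, 2nd edition,
2002.

\bibitem[Lan93]{Lan93}
S.~Lang. \emph{Real and Functional Analysis}. Springer, 3rd edition, 1993.

\bibitem[LL07]{LL07}
J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.},
2(1):229--260, 2007.

\bibitem[May20]{May20}
S.~Mayorga. Short time solution to the master equation of a first order mean
field game. \emph{J. Differential Equations}, 268, 2020. Numbering refers to
arXiv:1811.08964.

\bibitem[MZZ26]{MZZ26}
C.~Mou, J.~Zhang, and J.~Zhou. Local well-posedness of general mean field game
master equations. arXiv:2606.29132, 2026.

\bibitem[Vil03]{Vil03}
C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical
Society, 2003.

\end{thebibliography}

\end{document}
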